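\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{exemple}{Example}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large Persistence of Autoregressive Processes with Arbitrary Errors\\ and the Lifetimes of Backward Bubbles}

\vspace*{0.6cm}
\textbf{Abstract}
\end{center}

{\small\noindent
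For an autoregression of any order with nonnegative coefficients and dominant root $\rho<1$, we determine exactly when the probability of staying nonnegative for $n$ periods is asymptotic to a positive multiple of $\lambda^n$. The errors need not have a density, and their right tail only needs a moment of some positive order. Read backwards in time, a surviving trajectory splits into bubbles whose crashes are renewal times. If $\alpha$ is the moment index of the right tail, then $\lambda\ge\rho^\alpha$, and a series $\theta$ built from the bubble lifetimes separates three regimes. The decay is purely geometric if and only if $\theta>1$, or $\theta=1$ and $\EE[\eps_+^\alpha\ln_+\eps]<\infty$. The case $\theta>1$ contains all light-tailed, stable, Student and Pareto errors. It includes two-valued errors with $\rho>2/3$, a range left open by Vysotsky and Wachtel. For $\theta<1$ and sufficiently regular tails, survival is due to a single bubble, and we obtain its exact asymptotic probability.

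\vspace*{0.3cm}
\noindent\textit{Keywords:} Persistence probability, Autoregressive process, Time reversal, Bubble, Heavy tails, Renewal theory
}

\section{Introduction}

The probability that a process stays above a given level for a long time, called its \textit{persistence probability}, describes the length of droughts, of expansions and of spells of solvency. It has been studied extensively in physics and in probability [Bray et al. (2013), Aurzada and Simon (2015)]. For a mean-reverting autoregression one expects
\begin{equation}\label{eq:goal}
\PP_{\bx}(X_1\ge0,\ldots,X_n\ge0)\sim V(\bx)\lambda^n,\qquad 0<V(\bx)<\infty .
\end{equation}

The errors for which \eqref{eq:goal} holds have not been identified, even for the AR(1) with coefficient $\rho\in(0,1)$. Hinrichs et al. (2020) prove it when the errors have a suitable density and their positive part has moments of all orders. For a regularly varying tail of index $\alpha$, they show that one large shock gives $\lambda\ge\rho^\alpha$, and they raise the possibility that this is the true rate, with a non-geometric prefactor. The criteria of Champagnat and Villemonais (2023) apply to such tails if there is a positive density and if $\lambda>\rho^\alpha$ is already known. Mendon\c{c}a and Smii (2026) study $\lambda$ for stable errors as $\rho\to1$, and Denisov et al. (2022) treat logarithmic tails. Without a density, the usual compactness arguments fail. Vysotsky and Wachtel (2023) obtain \eqref{eq:goal} for errors equal to $\pm1$ and $\rho\le2/3$, by means of a deterministic map that recovers the past of the chain. No such map exists for $\rho>2/3$. For higher orders, Aurzada et al. (2021) characterise the rate $\lambda$ under density and tail assumptions.

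This paper gives a necessary and sufficient condition for \eqref{eq:goal}, for autoregressions of any order with nonnegative coefficients. The starting point is an idea of Fries (2018), who does not consider persistence. In reversed time, a heavy-tailed AR(1) produces bubbles which grow at rate $1/\rho$, are ended by one shock, and last $h$ more periods with probability close to $\rho^{\alpha h}$. We apply this picture to the level that the process must have in order to survive until the horizon. In reversed time, that level inflates like a bubble and occasionally crashes to zero. Whether \eqref{eq:goal} holds depends on a competition between many short bubbles and a single long one.

We first show that the short bubbles win whenever $\alpha=\infty$ or $\EE[\eps_+^\alpha]=\infty$, with no regularity assumption on the errors. Then $\lambda>\rho^\alpha$, \eqref{eq:goal} holds with an exponentially small relative error, and the state conditioned on survival has an explicit limit law. We then show that if $\EE[\eps_+^\alpha]<\infty$, the single bubble wins at all high enough levels. We decide \eqref{eq:goal} in the critical case, and we find the asymptotics that replace it in the single-bubble regime.

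Several ingredients have precedents. For the AR(1), the backward level is the dual chain of Siegmund (1976). Its renewal structure extends the ladder decomposition of random walks. Factorisations of this kind for the AR(1) with continuous errors are due to Alsmeyer et al. (2023) and to Donnart and Simon. The exponential bound of Section \ref{app:geom} is in the spirit of the pattern theorem of Kesten (1963), and Section \ref{app:crit} uses a differential inequality of a type familiar for self-avoiding walks [Madras and Slade (1993)]. The three regimes are those of a pinning model [Giacomin (2007)].

Section \ref{sec:renewal} introduces the backward bubbles. Section \ref{sec:main} contains the criterion, the conditional limit law and some examples. Section \ref{sec:single} treats the single-bubble regime, and Section \ref{sec:concl} concludes. All proofs are in the Appendix.

\section{Backward bubbles and the renewal structure of persistence}\label{sec:renewal}

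Let $p\ge1$ and $\phi_1,\ldots,\phi_p\ge0$, with $\phi_1>0$ and $s:=\sum_i\phi_i<1$. Consider
\begin{equation}\label{eq:ar}
X_t=\phi_1X_{t-1}+\ldots+\phi_pX_{t-p}+\eps_t,
\end{equation}
where the $\eps_t$'s are i.i.d. copies of a real variable $\eps$. The dominant root is the unique $\rho\in(0,1)$ such that $\sum_i\phi_i\rho^{-i}=1$. The state $\bX_t=(X_t,\ldots,X_{t-p+1})$ starts from $\bX_0=\bx\in[0,\infty)^p$, and we set
\[
T=\inf\{t\ge1:X_t<0\},\qquad u_n(\bx)=\PP_{\bx}(T>n),\qquad u_n=u_n(\boldsymbol 0).
\]
Persistence above another level $m/(1-s)$ reduces to this case on replacing $\eps$ by $\eps-m$. Write $\eps_+=\max(\eps,0)$, and define
\[
\alpha=\sup\{q\ge0:\EE[\eps_+^q]<\infty\}\in[0,\infty],\qquad \bar\eps=\operatorname{ess\,sup}\eps,\qquad M_*=\frac{\bar\eps}{1-s},
\]
with the convention $\rho^\infty=0$.

\begin{assumption}\label{as}
$\EE[\ln(1+|\eps|)]<\infty$, $\alpha>0$, $\bar\eps>0$ and $\PP(-sM_*<\eps<0)>0$.
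\end{assumption}

The first condition is the usual one for stationarity, and the second excludes logarithmic tails. The last two only exclude a trivial case. If either fails, the process started at $\boldsymbol 0$ can survive no negative error, and $u_n=\PP(\eps\ge0)^n$.

A \textit{word} is a finite sequence of real numbers, its \textit{letters}. We call $w=(w_1,\ldots,w_n)$ \textit{viable from} $\bx$ if the recursion \eqref{eq:ar}, started at $\bx$ and driven by $w$, is nonnegative at dates $1,\ldots,n$. We use three sets of words:
\begin{itemize}
\item $\cA$, the words viable from $\boldsymbol 0$;
\item $\cB$, the nonempty words of $\cA$ with no nonempty proper suffix in $\cA$, which we call \textit{bubbles};
\item $\cD$, the words with no nonempty suffix in $\cA$, the empty word included.
\end{itemize}
With $w=(\eps_1,\ldots,\eps_n)$, let
\[
b_n=\PP(w\in\cB),\qquad g_n(\bx)=\PP(w\in\cD\text{ and }w\text{ is viable from }\bx).
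\]
In particular $b_1=\PP(\eps\ge0)$ and $g_0=1$.

\begin{exemple}[The noncausal AR(1) bubble]\rm
Let $p=1$. Read $w$ from right to left, setting $Y_0=0$ and $Y_k=(Y_{k-1}-w_{n-k+1})/\rho$. This is the noncausal recursion $Y_{k-1}=\rho Y_k+w_{n-k+1}$. As long as it stays positive, $Y_k$ is the least value from which the last $k$ letters are viable. Hence $w\in\cB$ if and only if $Y_1,\ldots,Y_{n-1}>0\ge Y_n$. So $b_n$ is the probability that an episode of growth at rate $1/\rho$ crashes at age $n$.
\end{exemple}

For $p>1$ no scalar plays the role of $Y_k$, but the crashes are still renewal times.

\begin{lem}\label{lem:renewal}
Every word viable from $\bx$ factors uniquely as a word of $\cD$ viable from $\bx$, followed by finitely many bubbles. Every such concatenation is viable from $\bx$. Consequently,
\begin{equation}\label{eq:renewal}
u_n=\sum_{k=1}^nb_ku_{n-k}\quad(n\ge1),\qquad u_n(\bx)=\sum_{k=0}^ng_k(\bx)u_{n-k}.
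\end{equation}
The limit $\lambda=\lim u_n^{1/n}$ exists, $u_n\le\lambda^n$, and, when $b_1>0$, $\sum_nb_n\lambda^{-n}\le1$.
\end{lem}
\textit{Proof.} See Section \ref{app:renewal}.

\medskip
A bubble may reach age $n$ and then be ended by one shock of order $\rho^{-n}$. For a power-law tail this has a probability of order $\rho^{\alpha n}$, the survival odds found by Fries (2018). We therefore weigh the lifetimes against these odds and define
\begin{equation}\label{eq:theta}
\theta=\sum_{n\ge1}b_n\rho^{-\alpha n}\in(0,\infty],
\end{equation}
with $\theta=\infty$ if $\alpha=\infty$.

\begin{prop}\label{prop:shock}
Under Assumption \ref{as}, $b_1<\lambda<1$, and there are $\kappa,K>0$ such that
\begin{equation}\label{eq:shock}
b_n\ge\kappa\,\PP(\eps\ge K\rho^{-n}),\qquad n\ge1.
\end{equation}
Moreover $\lambda\ge\rho^\alpha$, with strict inequality if and only if $\theta>1$.
\end{prop}
\textit{Proof.} See Section \ref{app:renewal}.

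\section{Persistence probabilities of autoregressive processes}\label{sec:main}

\subsection{The three regimes}

The next theorem decides \eqref{eq:goal} for every error distribution that satisfies Assumption \ref{as}.

\begin{theo}\label{theo:main}
Under Assumption \ref{as}, $V(\bx)=\lim_n\lambda^{-n}u_n(\bx)$ exists and is finite for all $\bx\in[0,\infty)^p$.

\noindent$\iota)$ If $\theta>1$, then $\lambda>\rho^\alpha$ is the positive root of $\sum_nb_n\lambda^{-n}=1$. There is $\sigma<\lambda$ such that, for every $\bx$,
\begin{equation}\label{eq:V}
u_n(\bx)=V(\bx)\lambda^n+O(\sigma^n),\qquad V(\bx)=\frac{\sum_{k\ge0}g_k(\bx)\lambda^{-k}}{\sum_{k\ge1}kb_k\lambda^{-k}}>0.
\end{equation}
$\iota\iota)$ If $\theta=1$, then $\lambda=\rho^\alpha$. The function $V$ is everywhere positive if $\EE[\eps_+^\alpha\ln_+\eps]<\infty$, and identically zero otherwise.

\noindent$\iota\iota\iota)$ If $\theta<1$, then $\lambda=\rho^\alpha$ and $G(\bx):=\sum_{n\ge0}\lambda^{-n}u_n(\bx)<\infty$. In particular $V\equiv0$.
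\end{theo}
\textit{Proof.} See Section \ref{app:main}.

\medskip
For the usual error distributions, the regime can be read from the tail. Let $\lambda(m)$ and $\theta(m)$ denote the quantities attached to the errors $\eps-m$.

\begin{prop}\label{prop:regime}
Let Assumption \ref{as} hold.

\noindent$\iota)$ If $\alpha=\infty$, or if $\alpha<\infty$ and $\EE[\eps_+^\alpha]=\infty$, then $\theta=\infty$.

\noindent$\iota\iota)$ If $\alpha<\infty$, then $\lambda(m)$ is nonincreasing and tends to $\rho^\alpha$ as $m\to+\infty$.

\noindent$\iota\iota\iota)$ If $\alpha<\infty$ and $\EE[\eps_+^\alpha]<\infty$, then $\theta(m)<1$ for all large $m$.
\end{prop}
\textit{Proof.} See Section \ref{app:regime}.

\medskip
Thus the single-shock rate $\rho^\alpha$ is always approached at high levels. It is attained at a finite level if and only if $\EE[\eps_+^\alpha]<\infty$.

\subsection{Conditional distribution and stationary solutions}

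When $\theta>1$, the law of $(\eps_1,\ldots,\eps_n)$ restricted to $\cB$ and multiplied by $\lambda^{-n}$ defines, after summing over $n$, a probability measure on bubbles. Let $w^{(1)},w^{(2)},\ldots$ be i.i.d. with this law. Let $\bX^{*,k}$ be the state reached from $\boldsymbol 0$ under the word $w^{(k)}\cdots w^{(1)}$. Each bubble leaves a nonnegative state, so $\bX^{*,k}$ increases with $k$ to a limit $\bX^*$. We write $(X^s_t)_{t\in\mathbb Z}$ for the stationary solution of \eqref{eq:ar}.

\begin{theo}\label{theo:yaglom}
Let Assumption \ref{as} hold and let $\theta>1$.

\noindent$\iota)$ The vector $\bX^*$ is finite almost surely. For every $\bx$, the law of $\bX_n$ under $\PP_{\bx}(\,\cdot\,|\,T>n)$ converges weakly to that of $\bX^*$.

\noindent$\iota\iota)$ $\PP(X^s_1\ge0,\ldots,X^s_n\ge0)\sim C\lambda^n$, where $C=\lambda^{-p}\,\EE[V(\bX_0^s);\bX^s_0\ge\boldsymbol0]\in(0,\infty)$.
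\end{theo}
\textit{Proof.} See Section \ref{app:yaglom}.

\subsection{Examples}

\subsubsection{Discrete errors}

Let $p=1$ and let $\eps$ take the values $\pm1$, each with positive probability. Assumption \ref{as} holds exactly when $\rho>1/2$, and $\alpha=\infty$. Theorems \ref{theo:main} and \ref{theo:yaglom} give \eqref{eq:goal} and the conditional limit law for all $\rho\in(1/2,1)$. Vysotsky and Wachtel (2023) obtained these for $\rho\le2/3$, together with fine properties of the limit that we do not study. Our conclusions hold equally for Poisson, lattice or singular continuous light-tailed errors, and for every order $p$.

\subsubsection{Stable, Student and Pareto errors}

Suppose that $\PP(\eps>y)\sim Cy^{-\alpha}$. Then $\EE[\eps_+^\alpha]=\infty$. At every level below which the process can fall, the decay is therefore purely geometric and $\lambda>\rho^\alpha$. For $p=1$, strictly stable errors and level zero, the inequality $\lambda>\rho^\alpha$ also follows from the representation by a sampled L\'evy path in Mendon\c{c}a and Smii (2026), and we do not claim it in that case.

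Runs above a level are unchanged by time reversal. So Theorem \ref{theo:yaglom} $\iota\iota)$ also applies to the stationary noncausal process $X_t=\sum_i\phi_iX_{t+i}+\eps_t$. The odds $\rho^{\alpha h}$ of Fries (2018) arise when the level tends to infinity at a fixed horizon. At a fixed level, long runs are exponentially more likely than these odds suggest, because they can be made of many bubbles.

\section{Persistence through a single bubble}\label{sec:single}

We now identify the asymptotics when $\theta<1$. Let $\bar F(y)=\PP(\eps>y)$, and define
\[
\ell_n=\rho^{-\alpha n}\bar F(\rho^{-n}),\qquad H=\Big(\sum_{i=1}^p i\phi_i\rho^{-i}\Big)\,\sup_{j\ge0}\big(-\rho^jX^s_{-j}\big).
\]
The variable $H$ is nonnegative and finite. For large $h$, a shock must exceed about $H\rho^{-h}$ to keep the process nonnegative for $h$ periods.

\begin{theo}\label{theo:single}
Let Assumption \ref{as} hold and let $\theta<1$. Suppose that $\bar F$ is regularly varying with index $-\alpha$ and that $\max_{n/2\le k\le n}\ell_k=O(\ell_n)$. Then $0<\EE[H^{-\alpha}]<\infty$ and, for every $\bx$,
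\[
u_n(\bx)\sim\rho^{-\alpha}\,G(\bx)\,\EE[H^{-\alpha}]\,\bar F(\rho^{-n}).
\]
\end{theo}
\textit{Proof.} See Section \ref{app:single}.

\medskip
The $k$th term of $G(\bx)$ corresponds to trajectories that survive $k$ periods and then receive one shock of order $\rho^{-n}$.

\begin{exemple}[A transition in the level]\rm
Let $\bar F(y)\sim Cy^{-\alpha}(\ln y)^{-\beta}$. If $\beta\le1$, then \eqref{eq:goal} holds with $\lambda>\rho^\alpha$ at every level below which the process can fall. If $\beta>1$, the same is true for levels such that $\PP(\eps\ge m)\ge\rho^\alpha$. At all high enough levels, however, $u_n(\bx)$ is asymptotic to a multiple of $\rho^{\alpha n}n^{-\beta}$. At a level where $\theta=1$, \eqref{eq:goal} holds if and only if $\beta>2$.
\end{exemple}

\section{Concluding remarks}\label{sec:concl}

Reading the errors backwards turns the persistence of an autoregression with nonnegative coefficients into a renewal problem for bubbles. Comparing their lifetimes with the single-shock odds $\rho^{\alpha n}$ gives a necessary and sufficient condition for purely geometric decay. The argument uses monotonicity in place of smoothness, so it treats discrete and continuous errors alike.

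Two questions remain. When \eqref{eq:goal} fails, we know the rate $\rho^\alpha$ in all cases, but we obtain the prefactor only under the assumptions of Theorem \ref{theo:single}. In particular we do not obtain it when $\theta=1$ and $\EE[\eps_+^\alpha\ln_+\eps]=\infty$. Also, negative coefficients destroy the concatenation property behind Lemma \ref{lem:renewal}, and they call for another method.

\appendix

\section{Preliminary elements for the proofs}\label{app:prelim}

Throughout, $\|\cdot\|$ is the maximum norm, $\one=(1,\ldots,1)$, and inequalities between vectors are coordinatewise. The constant $C$ may change from line to line. We write $\hat u(z)=\sum u_nz^n$ and $\hat b(z)=\sum b_nz^n$.

Let $a_k=0$ for $k<0$, $a_0=1$ and $a_k=\sum_i\phi_ia_{k-i}$. Then $\sum_ka_k=1/(1-s)$. The sequence $\rho^{-k}a_k$ is a positive renewal sequence, and it converges to $c=1/\sum_ii\phi_i\rho^{-i}$. Hence, for some $c_*>0$,
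\begin{equation}\label{eq:ma}
X_t=y_t(\bx)+\sum_{k=0}^{t-1}a_k\eps_{t-k},\qquad c_*\rho^k\le a_k\le\rho^k,\qquad |y_t(\bx)|\le\|\bx\|\rho^t.
\end{equation}
Here $y_t(\bx)$ solves \eqref{eq:ar} with zero errors, and it is nonnegative if $\bx\ge\boldsymbol 0$. Viability is thus preserved when the initial state or any letter is increased.

Set $Z_0=\|\bx\|$ and $Z_t=\rho Z_{t-1}+(\eps_t)_+$. By \eqref{eq:ma}, $X_t\le Z_t$. Since $Z_{t-1}\le Z_t/\rho$, it follows that
\begin{equation}\label{eq:Z}
\bX_t\le\rho^{-p}Z_t\one.
\end{equation}

We shall also use the following fact under Assumption \ref{as}.
\begin{quote}
\textbf{(P)} For every $M\in[0,M_*)$ there are $r\ge1$ and $\gamma>0$ such that $\pi:=\PP(\eps\ge\gamma)^r\in(0,1)$, and every word of $r$ letters, all at least $\gamma$, lies in $\cA$ and leads from $\boldsymbol0$ to a state $\ge M\one$.
\end{quote}
To see this, take $(1-s)M<\gamma<\bar\eps$. Under such letters $X_t\ge\gamma\sum_{k<t}a_k$, which tends to $\gamma/(1-s)>M$.

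For a level $M$, let $\tau=\inf\{t\ge0:Z_t\le M\}$ and $L_n=\#\{0\le t<n:Z_t\le M\}$. When only $Z$ is involved, $\PP_z$ refers to $Z_0=z$.

\begin{lem}\label{lem:drift}
$\iota)$ Let $0<q<\alpha$, $\rho^q<\sigma<1$ and $f(z)=1+z^q$. There are $M$ and $K\ge1$ such that $\EE f(\rho z+\eps_+)$ is at most $\sigma f(z)$ for $z>M$, and at most $Kf(z)$ for all $z\ge0$. Moreover,
\[
\PP_z(L_n\le k)\le f(z)\sigma^n(K/\sigma)^k,\qquad \PP_z(\tau>n)\le f(z)\sigma^n.
\]
$\iota\iota)$ If $\alpha<\infty$ and $\EE[\eps_+^\alpha]<\infty$, then for $M$ large and $z>M$, $\ \sum_n\rho^{-\alpha n}\PP_z(\tau>n)\le z^\alpha$.

\noindent$\iota\iota\iota)$ If in addition $\EE[\eps_+^\alpha\ln_+\eps]<\infty$, then for $M$ large and $z>M$,
\[
\sum_n(n+1)\rho^{-\alpha n}\PP_z(\tau>n)\le Cz^\alpha\ln z.
\]
\end{lem}

\noindent\textit{Proof.} $\iota)$ The ratio $\EE f(\rho z+\eps_+)/f(z)$ is bounded, and it tends to $\rho^q$ as $z\to\infty$ by dominated convergence. This gives $M$ and $K$. The process $f(Z_n)\sigma^{-(n-L_n)}K^{-L_n}$ is then a supermartingale, and both bounds follow from $f\ge1$.

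$\iota\iota)$ Let $\beta=(\alpha-1)_+$. For $z\ge1$ we have $\EE(\rho z+\eps_+)^\alpha\le\rho^\alpha z^\alpha+C_1z^\beta$. Set $f_0(z)=z^\alpha-K_0z^\beta$, with $K_0=(C_1+1)/(\rho^\beta-\rho^\alpha)$. Since $(\rho z+\eps_+)^\beta\ge\rho^\beta z^\beta$,
\[
\EE f_0(\rho z+\eps_+)\le\rho^\alpha f_0(z)-1,\qquad z\ge1.
\]
Take $M\ge1$ such that $f_0\ge0$ on $[\rho M,\infty)$. On $\{\tau>n\}$ we have $Z_{n+1}\ge\rho M$, so
\[
\EE_z[f_0(Z_{n+1});\tau>n+1]\le\rho^\alpha\EE_z[f_0(Z_n);\tau>n]-\PP_z(\tau>n).
\]
Multiplying by $\rho^{-\alpha(n+1)}$ and summing over $n$ gives the claim.

$\iota\iota\iota)$ Let $f_1(z)=z^\alpha\ln z$ and $y\ge2$. The increment $f_1(y+w)-f_1(y)$ is at most $Cwy^{\alpha-1}\ln y$ for $0\le w\le y$, and at most $Cw^\alpha\ln w$ for $w>y$. Also $\EE[\eps_+;\eps_+\le y]\le Cy^{(1-\alpha)_+}$. Hence $\EE f_1(\rho z+\eps_+)\le f_1(\rho z)+o(z^\alpha)$. For some $c_1>0$ and all large $z$, this gives
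\[
\EE f_1(\rho z+\eps_+)\le\rho^\alpha f_1(z)-c_1z^\alpha.
\]
Summing as above, $\sum_j\rho^{-\alpha j}\EE_z[Z_j^\alpha;\tau>j]\le Cf_1(z)$. By the Markov property and $\iota\iota)$,
\[
\sum_n(n+1)\rho^{-\alpha n}\PP_z(\tau>n)=\sum_{j,i\ge0}\rho^{-\alpha(j+i)}\EE_z[\PP_{Z_j}(\tau>i);\tau>j]\le\sum_j\rho^{-\alpha j}\EE_z[Z_j^\alpha;\tau>j].
\]
This proves the claim. \hfill$\square$

\section{Proofs of Lemma \ref{lem:renewal} and Proposition \ref{prop:shock}}\label{app:renewal}

\subsection{Proof of Lemma \ref{lem:renewal}}

A prefix of a word viable from $\bx$ is viable from $\bx$. If $v$ is viable from $\bx$ and $w\in\cA$, then $vw$ is viable from $\bx$, because $v$ leads to a nonnegative state.

Take a word viable from $\bx$. If it is not in $\cD$, its shortest nonempty suffix in $\cA$ is a bubble, and no other suffix is a bubble. Remove this suffix and repeat until a word of $\cD$ is left. This proves existence and uniqueness of the factorisation. The converse follows from the concatenation property. For $\bx=\boldsymbol 0$ the word left lies in $\cA\cap\cD$, so it is empty. Independence of the letters now gives \eqref{eq:renewal}.

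Concatenation also gives $u_{n+k}\ge u_nu_k$, so $\lambda=\sup_nu_n^{1/n}$ by Fekete's lemma. By \eqref{eq:renewal}, $\hat u(z)=\sum_{k\ge0}\hat b(z)^k$ for $z\ge0$. Thus
\begin{equation}\label{eq:gf}
\hat u(z)<\infty\iff\hat b(z)<1,\quad\text{and then}\quad\hat u(z)=\frac1{1-\hat b(z)}.
\end{equation}
Letting $z\uparrow1/\lambda$ yields $\hat b(1/\lambda)\le1$. \hfill$\square$

\subsection{Proof of Proposition \ref{prop:shock}}

\textbf{The bound $\lambda>b_1$.} By (P) and Assumption \ref{as}, with positive probability a word of $\cA$ contains a negative letter. Hence $u_n>b_1^n$ for some $n$, and $\lambda=\sup u_n^{1/n}>b_1$.

\medskip\noindent
\textbf{The bound $\lambda<1$.} Take $\sigma,M,K$ from Lemma \ref{lem:drift} $\iota)$, and $\delta>0$ with $\sigma(K/\sigma)^\delta<1$. Choose $\eta>0$ with $\PP(\eps<-\eta)>0$, and $l$ with $\rho^{l-p}M<\eta$. If $Z_t\le M$ and the next $l$ errors are below $-\eta$, then $T\le t+l$ by \eqref{eq:ma} and \eqref{eq:Z}. On $\{L_n>\delta n\}$ there are at least $\delta n/l-1$ successive stopping times $t\le n-l$ with $Z_t\le M$, spaced at least $l$ apart. Therefore
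\[
u_n\le\sigma^n(K/\sigma)^{\delta n}+\big(1-\PP(\eps<-\eta)^l\big)^{\delta n/l-1},
\]
and $\lambda<1$.

\medskip\noindent
\textbf{The single shock.} Since $\lambda<1$, \eqref{eq:gf} gives $2\kappa:=1-\hat b(1)>0$. The word $(\eps_2,\ldots,\eps_n)$ lies in $\cD$ with probability $1-\sum_{k<n}b_k\ge2\kappa$. The series $\sum_{k\ge0}\rho^k|\eps_{-k}|$ converges almost surely. So there is $K$, independent of $n$, such that with probability at least $\kappa$,
\[
(\eps_2,\ldots,\eps_n)\in\cD\qquad\text{and}\qquad\sum_{j=2}^n\rho^{n-j}|\eps_j|\le c_*K.
\]
If in addition $\eps_1\ge K\rho^{-n}$, then by \eqref{eq:ma} the process started at $\boldsymbol 0$ satisfies, for $t\le n$,
\[
X_t\ge\rho^{t-n}\Big(c_*\rho^{n-1}\eps_1-\sum_{j=2}^n\rho^{n-j}|\eps_j|\Big)\ge0.
\]
So $(\eps_1,\ldots,\eps_n)\in\cB$, which proves \eqref{eq:shock}.

Let $q=\ln\lambda/\ln\rho>0$. From \eqref{eq:shock} and $\hat b(1/\lambda)\le1$ we obtain $\sum_n\rho^{-qn}\PP(\eps\ge K\rho^{-n})<\infty$, that is, $\EE[\eps_+^q]<\infty$. Hence $q\le\alpha$ and $\lambda\ge\rho^\alpha$. If $\theta>1$, then $\hat b(1/\lambda)\le1$ rules out $\lambda=\rho^\alpha$. If $\theta\le1$, then \eqref{eq:gf} gives $\hat u(z)<\infty$ for all $z<\rho^{-\alpha}$, so $\lambda\le\rho^\alpha$. \hfill$\square$

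\section{Proof of Theorem \ref{theo:main}}\label{app:main}

\subsection{Case $\theta>1$}\label{app:geom}

Here $\lambda>\rho^\alpha$. We show that a surviving trajectory is often low, and that in reversed time each low date is an opportunity for a crash.

\medskip\noindent
\textbf{Step 1: Low dates are frequent.} We claim that there are $M<M_*$, $\delta>0$ and $\sigma_1<\lambda$ with the following property. With $r$ as in (P), for every $\bx$,
\begin{equation}\label{eq:low}
\PP_{\bx}\big(\#\{r<t\le n:\bX_t\le M\one\}<\delta n\big)\le C_{\bx}\sigma_1^n.
\end{equation}

Suppose first that $\bar\eps=\infty$, so that $M_*=\infty$. Choose $q<\alpha$ and $\sigma_0$ with $\rho^q<\sigma_0<\lambda$. Let $M_0,K$ be the constants of Lemma \ref{lem:drift} $\iota)$, and set $M=\rho^{-p}M_0$. By \eqref{eq:Z}, the event in \eqref{eq:low} implies $L_n\le\delta n+r+1$, where $L_n$ refers to the level $M_0$. It suffices to take $\delta$ so small that $\sigma_1:=\sigma_0(K/\sigma_0)^\delta<\lambda$.

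Suppose now that $\bar\eps<\infty$. If $\eps_j<0$, then \eqref{eq:ma} gives almost surely
\[
X_t\le\|\bx\|\rho^t+M_*-c_*\rho^p\bar\eps,\qquad j\le t<j+p.
\]
Set $M=M_*-c_*\rho^p\bar\eps/2$. For $j$ beyond some $j_0(\bx)$, a negative $\eps_j$ forces $\bX_{j+p-1}\le M\one$. The event in \eqref{eq:low} therefore implies that at most $\delta n+C_{\bx}$ of the first $n$ errors are negative. For any $\zeta\in(0,1)$, Markov's inequality bounds the probability of this by
\[
\zeta^{-\delta n-C_{\bx}}\big(b_1+\zeta(1-b_1)\big)^n.
\]
Since $b_1<\lambda$, we obtain \eqref{eq:low} by choosing first $\zeta$ and then $\delta$ small.

\medskip\noindent
\textbf{Step 2: Crashes in reversed time.} Fix $n$ and $\bx$, and let $\mathbb Q=\PP_{\bx}(\,\cdot\,|\,T>n)$. For $r<t\le n$, let $\mathcal G_t=\sigma(\eps_{t+1},\ldots,\eps_n)$ and define
\[
\Gamma_t=\{(\eps_{t+1},\ldots,\eps_n)\text{ is viable from }M\one\},\qquad E_t=\{\eps_{t-r+1}\ge\gamma,\ldots,\eps_t\ge\gamma\}.
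\]
Then $\Gamma_t\in\mathcal G_t$ and $E_t\in\mathcal G_{t-r}$. We use three observations.
\begin{itemize}
\item On $\{T>n\}$, the inequality $\bX_t\le M\one$ implies $\Gamma_t$.
\item By (P), on $\Gamma_t\cap E_t$ the proper suffix $(\eps_{t-r+1},\ldots,\eps_n)$ lies in $\cA$. The whole word is then in neither $\cB$ nor $\cD$.
\item Given $\mathcal G_t$, both $E_t$ and $\{T>n\}$ are increasing events in the independent variables $\eps_1,\ldots,\eps_t$. Such events are positively correlated [Harris (1960)], so $\mathbb Q(E_t\,|\,\mathcal G_t)\ge\pi$.
\end{itemize}
Let $\mathcal I$ be a residue class modulo $r$ in $\{r+1,\ldots,n\}$. Conditioning successively on $\mathcal G_t$, $t\in\mathcal I$, beginning with the smallest $t$, the third observation gives
\[
\EE_{\mathbb Q}\bigg[\prod_{t\in\mathcal I}\frac{1-1_{\Gamma_t}1_{E_t}}{1-\pi1_{\Gamma_t}}\bigg]\le1.
\]
Suppose that the word lies in $\cB\cup\cD$ and that at least $\delta n$ of the events $\Gamma_t$ occur. Then for one of the $r$ classes the product is at least $(1-\pi)^{-\delta n/r}$. Markov's inequality and \eqref{eq:low} yield
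\begin{equation}\label{eq:gap}
\PP_{\bx}\big(T>n,\ (\eps_1,\ldots,\eps_n)\in\cB\cup\cD\big)\le r(1-\pi)^{\delta n/r}u_n(\bx)+C_{\bx}\sigma_1^n.
\end{equation}

\medskip\noindent
\textbf{Step 3: Conclusion.} Take $\bx=\boldsymbol0$ in \eqref{eq:gap} and recall that $u_n\le\lambda^n$. The radius of convergence of $\hat b$ then exceeds $1/\lambda$. If $\hat b(1/\lambda)<1$, then \eqref{eq:gf} would make $\hat u$ finite beyond $1/\lambda$, which is impossible. So $\hat b(1/\lambda)=1$.

Since $b_1>0$, the point $1/\lambda$ is the only zero of $1-\hat b$ in the disc $|z|\le1/\lambda$, and it is simple. With $\mu=\sum_kkb_k\lambda^{-k}$, the function $\hat u(z)-\mu^{-1}(1-\lambda z)^{-1}$ is analytic in a larger disc. Thus $u_n=\mu^{-1}\lambda^n+O(\sigma_2^n)$ for some $\sigma_2<\lambda$.

For general $\bx$, let $\lambda_{\bx}=\limsup u_n(\bx)^{1/n}\ge\lambda$. By \eqref{eq:gap},
\[
\limsup_ng_n(\bx)^{1/n}\le\max\big((1-\pi)^{\delta/r}\lambda_{\bx},\,\sigma_1\big)<\lambda_{\bx}.
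\]
By \eqref{eq:renewal}, $\lambda_{\bx}$ is at most the maximum of this upper limit and of $\lambda$. Hence $\lambda_{\bx}=\lambda$, and $g_n(\bx)$ decays at a rate below $\lambda$ that does not depend on $\bx$. Substituting in \eqref{eq:renewal} gives \eqref{eq:V}. \hfill$\square$

\subsection{Case $\theta\le1$}\label{app:crit}

Here $\alpha<\infty$, $\bar\eps=\infty$ and $\lambda=\rho^\alpha$. By \eqref{eq:shock}, $\EE[\eps_+^\alpha]<\infty$.

\medskip\noindent
\textbf{Reduction to $\bx=\boldsymbol 0$.} Apply (P) with $M=\|\bx\|$. Take a word of $\cD$ of length $n$ that is viable from $\bx$, and put $r$ letters $\ge\gamma$ in front of it. The result lies in $\cA$, and its shortest nonempty suffix in $\cA$ has length in $(n,n+r]$. Hence
\[
\pi g_n(\bx)\le b_{n+1}+\ldots+b_{n+r},\qquad\text{so that}\qquad1\le\sum_ng_n(\bx)\lambda^{-n}<\infty.
\]
We also have $\lambda^{-n}u_n\le1$. By \eqref{eq:renewal} and dominated convergence, it is enough to prove $\iota\iota)$ and $\iota\iota\iota)$ for $\bx=\boldsymbol0$.

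If $\theta<1$, then $\hat u(1/\lambda)=1/(1-\theta)$, which proves $\iota\iota\iota)$.

If $\theta=1$, then $(b_n\lambda^{-n})$ is an aperiodic probability distribution. The renewal theorem [Erd\H{o}s et al. (1949)] gives $\lambda^{-n}u_n\to1/\mu$, where $\mu=\sum nb_n\lambda^{-n}$ and $1/\infty=0$. If $\mu<\infty$, then \eqref{eq:shock} gives $\sum_nn\rho^{-\alpha n}\PP(\eps\ge K\rho^{-n})<\infty$, that is, $\EE[\eps_+^\alpha\ln_+\eps]<\infty$. It remains to prove the converse.

\medskip\noindent
\textbf{A differential inequality.} Assume $\EE[\eps_+^\alpha\ln_+\eps]<\infty$, and take $M$ as in Lemma \ref{lem:drift} $\iota\iota\iota)$. Let $e_1=1$, and for $k\ge2$ let $e_k=\PP(Z_1>M,\ldots,Z_{k-1}>M\,|\,Z_0=M)$. Conditioning on $Z_1$ and applying the lemma,
\[
\Sigma:=\sum_{k\ge1}ke_k\lambda^{-k}<\infty.
\]
By (P), $u_j(\rho^{-p}M\one)\le\pi^{-1}u_{j+r}\le\pi^{-1}u_j$ for all $j$.

Start from $\bx=\boldsymbol0$. For $1\le t\le n$, let $t_1$ be the last date before $t$ with $Z_{t_1}\le M$. It exists because $Z_0=0$. Let $t_2$ be the first date in $[t,n]$ with $Z_{t_2}\le M$, or $t_2=n$ if there is none. For given values of $t_1$ and $t_2$, survival until $n$ implies three independent events:
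\begin{itemize}
\item $T>t_1$;
\item the recursion for $Z$, restarted from $M$ at date $t_1$, exceeds $M$ at all dates strictly between $t_1$ and $t_2$;
\item $(\eps_{t_2+1},\ldots,\eps_n)$ is viable from $\rho^{-p}M\one$, by \eqref{eq:Z}.
\end{itemize}
Each pair $(t_1,t_2)$ is compatible with $t_2-t_1$ values of $t$. Summing over $t$,
\[
nu_n\le\pi^{-1}\sum_{i+k+j=n}u_i\,ke_k\,u_j.
\]
Hence $z\hat u'(z)\le\pi^{-1}\Sigma\,\hat u(z)^2$ for $0<z<1/\lambda$. By \eqref{eq:gf}, $\hat u'=\hat b'\hat u^2$, so $z\hat b'(z)\le\pi^{-1}\Sigma$. Letting $z\uparrow1/\lambda$ gives $\mu<\infty$. \hfill$\square$

\section{Proof of Proposition \ref{prop:regime}}\label{app:regime}

Point $\iota)$ follows from \eqref{eq:theta} and \eqref{eq:shock}.

Let $\alpha<\infty$ and $m\ge0$. The errors $\eps-m$ satisfy Assumption \ref{as} with the same $\alpha$, so $\lambda(m)\ge\rho^\alpha$. Monotonicity in $m$ is clear. Let $Z$ be built from the unshifted errors, with $Z_0=0$. By \eqref{eq:ma}, the process driven by $\eps_t-m$ from $\boldsymbol 0$ is at most $Z_t-m$. For $m>M$ and $n\ge1$, its persistence probability is therefore at most
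\[
\PP(Z_1>M,\ldots,Z_n>M)=\EE\big[\PP_{\eps_+}(\tau>n-1)\big].
\]
Given $\sigma\in(\rho^\alpha,1)$, Lemma \ref{lem:drift} $\iota)$ then gives $\lambda(m)\le\sigma$ for large $m$. This proves $\iota\iota)$. If $\EE[\eps_+^\alpha]<\infty$, Lemma \ref{lem:drift} $\iota\iota)$ shows that $\hat u(\rho^{-\alpha})<\infty$ for the shifted errors when $m$ is large. By \eqref{eq:gf}, $\theta(m)<1$. \hfill$\square$

\section{Proof of Theorem \ref{theo:yaglom}}\label{app:yaglom}

Choose $q<\alpha$ and $\sigma_0$ with $\rho^q<\sigma_0<\lambda$, and take $f,M,K$ from Lemma \ref{lem:drift} $\iota)$.

\medskip\noindent
$\iota)$ The quantity $m_n=\EE_{\bx}[f(Z_n);T>n]$ satisfies $m_n\le\sigma_0m_{n-1}+Kf(M)u_{n-1}(\bx)$. By \eqref{eq:V},
\begin{equation}\label{eq:mom}
m_n\le C_{\bx}\lambda^n.
\end{equation}

Fix $k$. By Lemma \ref{lem:renewal}, under $\PP_{\bx}(\,\cdot\,|\,T>n)$ the last $k$ bubbles of the factorisation have a sub-probability density with respect to the law of $(w^{(k)},\ldots,w^{(1)})$. At bubbles of total length $l\le n$, this density equals $\lambda^lu_{n-l}(\bx)/u_n(\bx)$, which tends to $1$. By Scheff\'e's lemma, the last $k$ bubbles exist with probability tending to one and converge in total variation. So the state $\bX_n^{(k)}$ that they produce from $\boldsymbol 0$ converges in total variation to $\bX^{*,k}$.

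Their total length $l$ is at least $k$, and by \eqref{eq:ma} and \eqref{eq:Z},
\[
\boldsymbol0\le\bX_n-\bX_n^{(k)}\le\rho^{l-2p}Z_{n-l}\one.
\]
For $\eta>0$, a union bound over $l$ and \eqref{eq:mom} give
\[
\limsup_n\PP_{\bx}\big(\|\bX_n-\bX_n^{(k)}\|>\eta\,\big|\,T>n\big)\le C_{\bx}\,\eta^{-q}\sum_{l\ge k}(\rho^q/\lambda)^l,
\]
which tends to $0$ as $k\to\infty$. By \eqref{eq:mom} the conditional laws of $\bX_n$ are tight. Since $\bX_n^{(k)}\le\bX_n$, the family $(\bX^{*,k})_k$ is tight too, so $\bX^*$ is finite. The weak convergence follows by letting first $n$ and then $k$ tend to infinity.

\medskip\noindent
$\iota\iota)$ Decompose according to $\tau$. By \eqref{eq:Z}, Lemma \ref{lem:drift} $\iota)$ and \eqref{eq:V} at the state $\rho^{-p}M\one$,
\[
u_n(\bx)\le\PP_{\bx}(\tau>n)+\sum_{k=0}^n\PP_{\bx}(\tau=k)\,u_{n-k}(\rho^{-p}M\one)\le Cf(\|\bx\|)\lambda^n,
\]
with $C$ independent of $\bx$. The positive part of $X_0^s$ is at most $\sum_k\rho^k(\eps_{-k})_+$, which has a finite moment of order $q$. Dominated convergence then applies to
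\[
\PP(X^s_1\ge0,\ldots,X^s_n\ge0)=\EE[u_{n-p}(\bX_0^s);\bX_0^s\ge\boldsymbol0].
\]
Finally, $\PP(\bX_0^s\ge\boldsymbol0)>0$. Indeed, by \eqref{eq:ma}, a long enough run of errors $\ge\gamma>0$ takes any given bounded set of states into $[0,\infty)^p$. \hfill$\square$

\section{Proof of Theorem \ref{theo:single}}\label{app:single}

Here $\lambda=\rho^\alpha$. Write $\tilde u_n=\lambda^{-n}u_n$, which is summable. Regular variation gives $\ell_{n+1}/\ell_n\to1$, and \eqref{eq:shock} gives $\sum\ell_n<\infty$.

\medskip\noindent
\textbf{Step 1: A high starting point acts as a delay.} We claim that there is $C$ such that, for all integers $j,n\ge0$,
\begin{equation}\label{eq:delay}
u_n(\bx)\le Cu_{(n-j)_+}\qquad\text{whenever }\|\bx\|\le\rho^{-j}.
\end{equation}
Only $n>j$ needs a proof. Let $S=\sum_{k\ge0}\rho^k(\eps_{-k})_+$ and $Y=\rho^{-p}(1+S)$. By \eqref{eq:Z} at date $j$, $u_n(\bx)\le\EE[u_{n-j}(Y\one)]$. Potter's bounds [Bingham et al. (1987), Theorem 1.5.6] give, for large $y$,
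\[
\PP(S>y)\le\sum_{k\ge0}\bar F\big(y(1-\sqrt\rho)\rho^{-k/2}\big)\le C\bar F(y).
\]
With $c_2=c_*\rho^p$, it follows that $\PP(Y>y)\le C\PP(c_2\eps>y)$ for all $y\ge0$. As $y\mapsto u_k(y\one)$ is nondecreasing,
\[
\EE[u_k(Y\one)]\le C\,\EE[u_k(c_2\eps\one);\eps>0]\le Cb_1^{1-p}u_{k+p}\le Cb_1^{1-p}u_k.
\]
The middle inequality holds because $\eps_1>0$ and $\eps_2,\ldots,\eps_p\ge0$ lead from $\boldsymbol0$ to a state $\ge c_2\eps_1\one$. This proves \eqref{eq:delay}.

\medskip\noindent
\textbf{Step 2: The first large shock.} Fix $\bx$, and take $N$ with $\rho^{-N}\ge\|\bx\|$. Let
\[
v_k=\PP_{\bx}\big(T>k,\ \eps_1,\ldots,\eps_k\le\rho^{-N}\big),\qquad\tilde v_k=\lambda^{-k}v_k.
\]
Then $\sum_k\tilde v_k\uparrow G(\bx)<\infty$ as $N\to\infty$. For $N$ large, the law of $\eps$ given $\eps\le\rho^{-N}$ satisfies Assumption \ref{as} with moment index $\infty$. By Theorem \ref{theo:main} $\iota)$, $\tilde v_k$ is asymptotic to a positive multiple of a geometric sequence. Being summable, it decays exponentially. Since $\ell_{n+1}/\ell_n\to1$, dominated convergence gives
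\begin{equation}\label{eq:conv}
\frac{\tilde v_n}{\ell_n}\to0,\qquad\sum_{k=0}^{n-1}\tilde v_k\frac{\ell_{n-k-1}}{\ell_n}\to\sum_{k\ge0}\tilde v_k\le G(\bx).
\end{equation}

Fix an integer $J\ge0$. Suppose that the first error above $\rho^{-N}$ occurs at date $k+1$, and put $h=n-k-1$. Let $P^-_{k,n}$ be the probability of this together with $T>n$ and $\eps_{k+1}\le\rho^{J-h}$. Define $P^+_{k,n}$ in the same way with $\eps_{k+1}>\rho^{J-h}$. Then
\begin{equation}\label{eq:split}
u_n(\bx)=v_n+\sum_{k=0}^{n-1}\big(P^-_{k,n}+P^+_{k,n}\big),\qquad P^+_{k,n}\le v_k\bar F(\rho^{J-h})\le C_Jv_k\lambda^h\ell_h.
\end{equation}

To bound $P^-_{k,n}$, suppose that $\rho^{-(j-1)}<\eps_{k+1}\le\rho^{-j}$ with $N<j\le h-J$. This has probability at most $C\lambda^j\ell_j$. On survival, $\|\bX_{k+1}\|\le2\rho^{-j}/(1-s)$. By \eqref{eq:delay} and $u_{i+1}\ge b_1u_i$, the remaining $h$ periods are survived with probability at most $Cu_{h-j}$. Therefore
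\[
P^-_{k,n}\le Cv_k\lambda^h\sum_{N<j\le h-J}\ell_j\tilde u_{h-j}.
\]
Let $R_n=\max_{i\le n}\tilde u_i/\ell_i$. For $j>h/2$ we use $\ell_j\le C\ell_h$. For $j\le h/2$ we use $\tilde u_{h-j}\le CR_n\ell_h$. This gives
\begin{equation}\label{eq:minus}
P^-_{k,n}\le Cv_k\lambda^h\ell_h\Big(\sum_{i\ge J}\tilde u_i+R_n\sum_{j>N}\ell_j\Big),
\end{equation}
where $C$ depends on neither $N$ nor $J$.

Take $\bx=\boldsymbol0$, $J=0$ and $N$ large. By \eqref{eq:conv}--\eqref{eq:minus}, $\tilde u_n/\ell_n\le C+R_n/2$ for all large $n$. Hence $R:=\sup_nR_n<\infty$.

\medskip\noindent
\textbf{Step 3: The limit.} Condition on $\bX_k=\bx'$, and write $X'_i=\sum_{l=0}^{i-1}a_l\eps_{k+1+i-l}$. By \eqref{eq:ma}, the process is nonnegative at dates $k+1,\ldots,n$ if and only if
\[
\eps_{k+1}\ge H_h:=\max_{0\le i\le h}\frac{-y_{i+1}(\bx')-X'_i}{a_i}.
\]
The variable $H_h$ is independent of $\eps_{k+1}$. Relabel the errors so that date $n$ becomes date $0$, and consider the term $i=h-j$ multiplied by $\rho^h$. For fixed $j$ it converges almost surely to $-\rho^jX^s_{-j}/c$ as $h\to\infty$. For every $j\le h$, its absolute value is at most
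\[
c_*^{-1}\Big(\rho^h\|\bx'\|+\sum_{l\ge j}\rho^l|\eps_{-l}|\Big).
\]
So $\rho^hH_h$ converges in law to $H$. Moreover $\bar F(y\rho^{-h})/\bar F(\rho^{-h})\to y^{-\alpha}$, uniformly for $y$ bounded away from $0$. For fixed $k$, $N$ and $J$, we obtain
\[
\frac{P^+_{k,n}}{\lambda^n\ell_n}\longrightarrow\lambda^{-1}\tilde v_k\,\EE[(H\vee\rho^J)^{-\alpha}].
\]
The bound in \eqref{eq:split} and the exponential decay of $\tilde v_k$ allow us to sum over $k$. By \eqref{eq:conv} and \eqref{eq:minus}, every limit point of $u_n(\bx)/\bar F(\rho^{-n})$ lies in
\[
\lambda^{-1}\Big(\sum_k\tilde v_k\Big)\EE[(H\vee\rho^J)^{-\alpha}]+\Big[\,0,\ CG(\bx)\Big(\sum_{i\ge J}\tilde u_i+R\sum_{j>N}\ell_j\Big)\Big].
\]
For $\bx=\boldsymbol0$ these limit points are at most $R$, so $\EE[H^{-\alpha}]<\infty$ by monotone convergence. This expectation is positive because $H$ is finite. Letting $N$ and $J$ tend to infinity completes the proof. \hfill$\square$

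\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Alsmeyer, G., Bostan, A., Raschel, K., and T. Simon (2023). Persistence for a class of order-one autoregressive processes and Mallows--Riordan polynomials. \textit{Advances in Applied Mathematics}.
\item Aurzada, F., Mukherjee, S., and O. Zeitouni (2021). Persistence exponents in Markov chains. \textit{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}.
\item Aurzada, F., and T. Simon (2015). Persistence probabilities and exponents. In \textit{L\'evy Matters V}. Springer.
\item Bingham, N. H., Goldie, C. M., and J. L. Teugels (1987). \textit{Regular Variation}. Cambridge University Press.
\item Bray, A. J., Majumdar, S. N., and G. Schehr (2013). Persistence and first-passage properties in nonequilibrium systems. \textit{Advances in Physics}.
\item Champagnat, N., and D. Villemonais (2023). General criteria for the study of quasi-stationarity. \textit{Electronic Journal of Probability}.
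\item Denisov, D., Hinrichs, G., Kolb, M., and V. Wachtel (2022). Persistence of autoregressive sequences with logarithmic tails. \textit{Electronic Journal of Probability}.
\item Donnart, T., and T. Simon. Persistence probabilities of autoregressive chains with continuous innovations. Preprint.
\item Erd\H{o}s, P., Feller, W., and H. Pollard (1949). A property of power series with positive coefficients. \textit{Bulletin of the American Mathematical Society}.
\item Fries, S. (2018). Conditional moments of noncausal alpha-stable processes and the prediction of bubble crash odds. arXiv:1805.05397.
\item Giacomin, G. (2007). \textit{Random Polymer Models}. Imperial College Press.
\item Harris, T. E. (1960). A lower bound for the critical probability in a certain percolation process. \textit{Proceedings of the Cambridge Philosophical Society}.
\item Hinrichs, G., Kolb, M., and V. Wachtel (2020). Persistence of one-dimensional AR(1)-sequences. \textit{Journal of Theoretical Probability}.
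\item Kesten, H. (1963). On the number of self-avoiding walks. \textit{Journal of Mathematical Physics}.
\item Madras, N., and G. Slade (1993). \textit{The Self-Avoiding Walk}. Birkh\"auser.
\item Mendon\c{c}a, J. R. G., and B. Smii (2026). Near-unit-root persistence of symmetric and asymmetric stable autoregressive sequences. arXiv:2608.17927.
\item Siegmund, D. (1976). The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes. \textit{Annals of Probability}.
\item Vysotsky, V., and V. Wachtel (2023). Persistence of AR(1) sequences with Rademacher innovations and linear mod 1 transforms. Preprint.
\end{list}
}

\end{document}
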